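\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\type}{type}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\p{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vphi}{\varphi}

\title[Computing endomorphism rings in quantum polynomial time]{Computing endomorphism rings of abelian varieties over finite fields in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

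\begin{document}

\begin{abstract}
We study the complexity of computing the endomorphism ring of a principally polarized abelian variety $A$ of fixed dimension over a finite field $\F_q$. When $\End(A)$ is commutative, we show that it can be computed in quantum polynomial time, in every characteristic and without unproved hypotheses. This was previously known only for elliptic curves. More generally, we compute the saturation of any given lattice of homomorphisms between two principally polarized abelian varieties in quantum polynomial time. The main tool is a classical algorithm which attaches a canonical string to the residue class of a homomorphism modulo an integer $N$, in expected time polynomial in $\log N$. Finally, we combine this tool with the local structure of orders to obtain classical algorithms. In particular, a commutative endomorphism ring of an abelian surface can always be computed in expected time $q^{1/6+o(1)}$.
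\end{abstract}

\maketitle

\section{Introduction}

The problem of computing the endomorphism ring of an abelian variety over a finite field $\F_q$ has been studied for three decades. For an ordinary elliptic curve, Kohel gave an exponential algorithm in \cite{Koh96}, and Bisson and Sutherland gave a heuristically subexponential one in \cite{BS11}. In \cite{Rob22b}, Robert showed that polynomial time suffices once the discriminant of Frobenius has been factored. Hence the problem for ordinary elliptic curves can be solved in quantum polynomial time.

Much less is known in higher dimension. The method of Eisentr\"ager and Lauter \cite{EL10} is exponential in the worst case. For ordinary surfaces, the subexponential algorithm of Bisson \cite{Bis15} is heuristic and excludes a set of inputs, while that of Springer \cite{Spr19} requires maximal real multiplication.

The difficulty does not lie in testing whether a given element of $\End(A)\otimes\Q$ is an endomorphism, since Robert's test extends to higher dimension. It lies in the number of elements to be tested. If a large prime $\ell$ divides the index of a known order, then there can be more than $\ell$ candidates for the next larger order. Anni, Bisson, Iezzi, Lorenzo Garc\'ia and Wesolowski conclude in \cite[Sec.~4.1.2]{ABILW25} that ascending the lattice of orders cannot be subexponential in the worst case, even for surfaces. More recently, Castryck, Dina, Kutas and Lorenzon note in \cite[Sec.~3]{CDKL26} that no efficient algorithm is available for ordinary surfaces, and that the analogous problem for oriented abelian varieties may be very hard. In this paper, we solve both problems in quantum polynomial time, in every fixed dimension.

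\subsection*{Notation and conventions}
We write $k=\F_q$ and denote its characteristic by $p$. Every abelian variety $A$ comes with a principal polarization $\lambda_A$, and products carry the product polarization. Varieties, polarizations and homomorphisms are defined over $k$. The adjoint of $\vphi\colon A\to B$ is $\vphi^\dagger=\lambda_A^{-1}\vphi^\vee\lambda_B$. The form $\langle\vphi,\psi\rangle=\Tr(\vphi^\dagger\psi)$, with the trace taken on a Tate module, is integral and positive definite on $\Hom(A,B)$; see \cite[\S21]{Mum70a}. We put $|\vphi|=\langle\vphi,\vphi\rangle^{1/2}$. Positivity implies that $|\vphi\psi|\le|\vphi||\psi|$, and that $\Q[x]$ is a product of totally real fields whenever $x=x^\dagger$.

Let $\pi$ be the Frobenius endomorphism of $A$ and let $\chi$ be its characteristic polynomial. By \cite[Thm.~2]{Tat66}, the center of $\End(A)\otimes\Q$ is $K=\Q[\pi]$, and $\End(A)$ is commutative if and only if $\chi$ has no repeated root. In this case we call $A$ \emph{squarefree}. We write $\cO_K$ for the maximal order of $K$, and $\bar\pi=\pi^\dagger=q/\pi$.

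As in \cite{Pil90}, an abelian variety is given by projective equations for the variety and its group law; see Definition~\ref{df:model}. A homomorphism is given by a bound on its norm and by the action of it and its adjoint on torsion points of small prime order; see Definition~\ref{df:description}. All dimensions are bounded by a constant, on which the degrees of our polynomial bounds may depend. Classical algorithms may use randomness, but their output is always correct, and their running time is the expected one. Quantum algorithms succeed with probability at least $2/3$.

\subsection{Commutative endomorphism rings}
Our first result appears in the text as Corollary~\ref{cor:center}.

\begin{mainthm}\label{main:end}
Fix $g\geq1$. There is a quantum algorithm which, given a principally polarized abelian variety $A$ of dimension $g$ over $\F_q$, computes a $\Z$-basis of the center $\End(A)\cap\Q[\pi]$ of $\End(A)$ in time polynomial in $\log q$. In particular, it computes $\End(A)$ whenever this ring is commutative.
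\end{mainthm}

The theorem covers every simple ordinary abelian variety, but neither simplicity nor ordinarity is needed, and the prime $p$ requires no separate treatment. The basis is given by polynomials in $\pi$ with rational coefficients, and Proposition~\ref{prop:evaluate} allows its elements to be evaluated at any point in classical polynomial time. After a field extension of bounded degree, we also obtain the geometric endomorphism ring whenever it is commutative. Thus Problems 1.1 and 1.2 of \cite{ABILW25} can be solved in quantum polynomial time for all absolutely simple abelian surfaces.

\subsection{Saturation}
We deduce Main Theorem~\ref{main:end} from a statement about arbitrary homomorphisms, proved as Theorems~\ref{thm:label} and~\ref{thm:saturation}.

\begin{mainthm}\label{main:sat}
Let $A$ and $B$ be principally polarized abelian varieties of bounded dimension over $\F_q$, and let homomorphisms $\vphi_1,\dots,\vphi_r\colon A\to B$ be given. For $a\in\Z^r$, write $\vphi_a=\sum_i a_i\vphi_i$.
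\begin{enumerate}[(a)]
\item\label{main:sat:label} Given $N\ge1$, one can construct a function $F$ from $\Z^r$ to bit strings such that
\[ F(a)=F(a')\iff \vphi_a-\vphi_{a'}\in N\Hom(A,B). \]
Both the construction and the evaluation of $F$ take classical polynomial time.
\item\label{main:sat:quantum} A $\Z$-basis of $\Hom(A,B)\cap\sum_i\Q\vphi_i$ can be computed in quantum polynomial time.
\end{enumerate}
\end{mainthm}

Part~\ref{main:sat:quantum} recovers $\End(A)$ from any subring of finite index, commutative or not. For supersingular elliptic curves, this is a theorem of Chen and Petit \cite{CP25}. It also finds the order for which an orientation is primitive, which is the problem from \cite{CDKL26} mentioned above; see Corollary~\ref{cor:applications}.

A divisibility test compares two homomorphisms modulo $N$, whereas Part~\ref{main:sat:label} gives a name to each residue class. This turns Part~\ref{main:sat:quantum} into a hidden subgroup problem in $(\Z/N\Z)^r$. The obvious name, the matrix of $\vphi_a$ on $A[N]$, is not available, because $A[N]$ is usually defined over a field of exponentially large degree. Instead, we use a unipotent matrix with entries in $\Z[1/N]$, twisted by $\vphi_a$, to define a new principal polarization and a level structure on a power of $A\times B$. The isomorphism class of this object records exactly the class of $\vphi_a$ modulo $N$. We then find equations for it by writing a multiple of the polarization as a sum of squares in a totally real order.

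\subsection{Classical algorithms}
In Section~\ref{sec:classical}, we use Main Theorem~\ref{main:sat}.\ref{main:sat:label} without a quantum computer. The cost is then governed by the Cohen--Macaulay type $\type_\p(S)=\dim_{S/\p}S^t/\p S^t$ of an order $S$ at a maximal ideal $\p$, where $S^t$ is the trace dual of $S$. The following statement combines Theorems~\ref{thm:type} and~\ref{thm:surface}.

\begin{mainthm}\label{main:classical}
Let $A$ be a squarefree principally polarized abelian variety of fixed dimension $g$ over $\F_q$.
\begin{enumerate}[(a)]
\item Given the factorization of $\disc\chi$ and an order $S_0$ with $\Z[\pi]\subseteq S_0\subseteq\End(A)$, one can compute $\End(A)$ in classical time $\tau^{1/2}(\log q)^{O(1)}$. Here $\tau$ is the largest value of $(\#S/\p)^{\type_\p(S)-1}$ over all orders $S_0\subseteq S\subseteq\End(A)$ and all maximal ideals $\p$ of $S$.
\item If $g=2$, then $\End(A)$ can be computed from $A$ alone in classical time $q^{1/6+o(1)}$.
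\end{enumerate}
\end{mainthm}

We do not know whether a factoring oracle suffices for classical polynomial time when $g\geq2$. Our algorithms do not find homomorphisms outside the rational span of the given ones, so they do not solve the supersingular endomorphism ring problem. Moreover, they use auxiliary varieties of dimension $2^{O(g^2)}$ and are not practical as they stand.

\subsection{Related literature}
Embedding a homomorphism into an isogeny of smooth degree in higher dimension is the technique behind the attacks on SIDH \cite{CD23,MMPPW23,Rob23}, which rest on a lemma of Kani \cite{Kan97} and on Zarhin's trick \cite{Zar74}. It was applied to evaluation and division of isogenies in \cite{Rob22a,Rob22b}, and to the action of ideals and Hermitian modules in \cite{PR23,PRS}. Sums of squares of integers and of real endomorphisms occur in the isogeny algorithms of \cite{CR15} and \cite{DJRV}. Section~\ref{sec:polarization} builds on these ideas.

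The use of a hidden subgroup problem to compute an endomorphism ring is due to Chen, Imran, Ivanyos, Kutas, Leroux and Petit \cite{CIIKLP23}. They work with supersingular elliptic curves, and combine quaternion algorithms with hidden Borel subgroups of $\mathrm{GL}_2(\Z/N\Z)$; see also \cite{CP25}. Classical saturation algorithms whose cost grows like a power of the primes in the index can be found in \cite{ES24} and \cite[Sec.~3.1]{ABILW25}. For minimal overorders and the Cohen--Macaulay type, see \cite{HS20}, \cite{Mar24} and \cite[Sec.~2]{MS22}.

\section{Sums of squares and integer matrices}\label{sec:squares}

This section contains the three algebraic constructions that we need. We use repeatedly that a nonnegative integer can be written as a sum of four squares in expected polynomial time, unconditionally; see \cite{RS86} and \cite{PT18}.

\begin{prop}\label{prop:squares}
Let $S$ be an order of rank $d$ in a product of totally real number fields, given by the multiplication table of a $\Z$-basis $b_1=1,b_2,\dots,b_d$. Let $h,y\in S$ be such that $1+2h$ is totally positive. One can compute in deterministic polynomial time an integer $M_0$ with the following property. For every integer $M\geq M_0$, one can find in polynomial time $s_1,\dots,s_c\in S$, where $c=2d(d+3)$, such that
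\[ M(1+2h)-y^2=s_1^2+\dots+s_c^2. \]
\end{prop}

\begin{proof}
Put $z=1+2h$. For a symmetric matrix $G$, write $G[b]=\sum_{i,j}G_{ij}b_ib_j$ and $\|G\|=\sum_{i,j}|G_{ij}|$. Since $z=b_1^2+2b_1h$, there are symmetric integer matrices $G_1$ and $G_2$ with $G_1[b]=z$ and $G_2[b]=y^2$.

Let $b_1^*,\dots,b_d^*$ be the basis of $S^t$ dual to $b_1,\dots,b_d$ under the trace, and put $G=(\Tr(zb_i^*b_j^*))_{i,j}$. This rational matrix is positive definite because $z$ is totally positive. As $\sigma$ runs over the real embeddings, the matrices $(\sigma(b_j))$ and $(\sigma(b_j^*))$ are inverse transposes of each other. Hence $\sum_jb_j^*b_j=1$, and
\[ G[b]=\sum_j zb_j^*b_j=z. \]
For $\varepsilon=1/(2\Tr G^{-1})$, the matrix $G-\varepsilon I$ is still positive definite. Completing squares in it and clearing denominators, we find positive integers $m,n_0,\dots,n_d$ and elements $w_j\in S$ with
\[ mz=\sum_{j=1}^dn_jw_j^2+n_0\sum_{i=1}^db_i^2. \]
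Set $M_0=m(m\|G_1\|+\|G_2\|)$. Given $M\ge M_0$, write $M=am+r$ with $0\le r<m$. Then
\[ Mz-y^2=\sum_{j=1}^dan_jw_j^2+G'[b],\qquad G'=an_0I+rG_1-G_2. \]
Since $a\geq m\|G_1\|+\|G_2\|$, we have $G'_{ii}\geq\sum_{j\neq i}|G'_{ij}|$ for all $i$. Moreover,
\[ G'[b]=\sum_{i<j}|G'_{ij}|(b_i\pm b_j)^2+\sum_i\Big(G'_{ii}-\sum_{j\neq i}|G'_{ij}|\Big)b_i^2, \]
where the sign is that of $G'_{ij}$. Thus $Mz-y^2$ is a combination of $d(d+3)/2$ squares with nonnegative integer coefficients. It remains to write each coefficient as a sum of four squares.
\end{proof}

A sum of squares becomes a single square by means of the usual generators of a Clifford algebra.

\begin{lemma}\label{lem:clifford}
For every $c\geq1$, there are symmetric matrices $e_1,\dots,e_c$ of size $2^c$, with entries in $\{0,\pm1\}$ and pairwise disjoint supports, such that
\[ \Big(\sum_is_ie_i\Big)^2=\Big(\sum_is_i^2\Big)I \]
for all elements $s_1,\dots,s_c$ of a commutative ring.
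\end{lemma}

\begin{proof}
Let $u=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrices $e_i=u^{\otimes(i-1)}\otimes v\otimes I_2^{\otimes(c-i)}$ have disjoint supports, square to $I$ and anticommute.
\end{proof}

\begin{lemma}\label{lem:omega}
Given $N\geq1$, one can find in polynomial time an $8\times8$ integer matrix $\Omega$ such that $\Omega^2=0$, the entry $\Omega_{12}$ is $1-2N^2$, and
\[ \Omega+\Omega^T\equiv\Omega\Omega^T\equiv\Omega^T\Omega\equiv0\pmod{2N^2}. \]
\end{lemma}

\begin{proof}
Put $m=2N^2$. Multiplication by an integral quaternion of norm $m-1$ gives a $4\times4$ integer matrix $J$ with $J^TJ=(m-1)I$. Let $E$ be the $4\times4$ matrix whose only nonzero entries are $E_{12}=1$ and $E_{21}=-1$. Define
\[ a=\begin{pmatrix}I\\J\end{pmatrix},\qquad b=\begin{pmatrix}(1-m)I\\J\end{pmatrix},\qquad\Omega=aEb^T. \]
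We have $b^Ta=0$, so $\Omega^2=0$. The upper left block of $\Omega$ is $(1-m)E$. Since $b\equiv a\pmod m$ and $E^T=-E$, we get $\Omega+\Omega^T\equiv0\pmod m$. Multiplying this congruence by $\Omega$ on either side gives the other two.
\end{proof}

\section{Computing with abelian varieties}\label{sec:models}

In this section we fix our representation of abelian varieties, and explain how to compute quotients by small subgroups and canonical forms. We include proofs because we need these operations in every characteristic and without enlarging the base field at each step.

\subsection{Models}
Let $A$ have dimension $g$, and let $\mathcal P$ be the Poincar\'e bundle. The line bundle $L_A=((1,\lambda_A)^*\mathcal P)^{\otimes2}$ is symmetric and induces the polarization $4\lambda_A$. Its definition shows that
\begin{equation}\label{eq:pullback}
f^*L_B\cong L_A^{m}\quad\text{whenever } f\colon A\to B\text{ satisfies } f^\dagger f=m.
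\end{equation}
Over $\bar k$, it is the fourth power of a line bundle inducing $\lambda_A$. Hence it embeds $A$ in $\mathbb P^{4^g-1}$ as a variety of degree $4^gg!$, and the embedding is projectively normal; see \cite{Mum70b} and \cite{Sek77}. As the positive powers of $L_A$ have no higher cohomology, the ideal sheaf of $A$ is $(g+2)$-regular. So the ideal of $A$ is generated in degrees at most $g+2$.

An \emph{addition law} is a tuple of forms of bidegree $(2,2)$ whose value at each $(x,y)\in A\times A$ is either zero or a vector of coordinates of $x+y$. The addition laws have no common zero \cite{LR85}. Indeed, if $(s_i)$ are the coordinates and $t\in H^0(A,L_A)$, then $(s_i(x+y)t(x-y))_i$ is an addition law, by the theorem of the cube and projective normality.

\begin{df}\label{df:model}
A \emph{model} of $A$ is a basis of $H^0(A,L_A)$, recorded through the following data in the corresponding coordinates: the ideal of $A$ in degrees at most $g+2$, the point $0$, a matrix representing $[-1]$, and a bounded number of addition laws without common zero.
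\end{df}

A model consists of boundedly many elements of $k$. Converting another presentation of bounded size into a model is a computation in bounded degree and boundedly many variables. This applies, for instance, to the Jacobian of a curve of fixed genus with its theta divisor. The Segre embedding gives a model of a product from models of its factors. By projective normality, $H^0(A,L_A^n)$ is the part of degree $n$ of the coordinate ring, so we can do linear algebra in it in time polynomial in $n$ and $\log q$.

\begin{lemma}\label{lem:torsion}
Given a model of $A$ and a prime $\ell\neq p$, one can construct the field $k(A[\ell])$ and list the points of $A[\ell]$ in time polynomial in $\ell$ and $\log q$.
\end{lemma}

\begin{proof}
Compare \cite{Pil90}. With $O(\log\ell)$ doublings and additions, we obtain $\ell^{O(1)}$ tuples of forms of degree $\ell^{O(1)}$ which represent $[\ell]$ and have no common zero on $A$. The points of $A[\ell]$ are those at which each tuple is a multiple of the coordinate vector of $0$. This is a zero-dimensional projective system in boundedly many variables. It is solved in polynomial time by linear algebra and polynomial factorization \cite{Laz81}. The degree of $k(A[\ell])$ is the order of an element of $\mathrm{GL}_{2g}(\F_\ell)$, so it is less than $\ell^{2g}$.
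\end{proof}

\subsection{Quotients}
The next lemma uses Mumford's description of descent by theta groups \cite{Mum66}. Much faster algorithms in theta coordinates are given in \cite{LR12} and \cite{CR15}.

\begin{lemma}\label{lem:quotient}
Let $\ell\neq p$ be an odd prime, and let $f\colon A\to A'$ be an isogeny with $f^\dagger f=\ell$. Given a model of $A$ and the points of $W=\ker f$ over a finite extension $k'$ of $k$, one can compute a model of $A'$ over $k$, and forms of degree $\ell$ defining $f$ everywhere, in time polynomial in $\ell$ and $\log\#k'$.
\end{lemma}

\begin{proof}
Put $L=L_A$ and $V=H^0(A,L^\ell)\otimes k'$. By \eqref{eq:pullback}, we may view $V'=f^*H^0(A',L_{A'})\otimes k'$ as a subspace of $V$. We first compute this subspace.

Let $w\in W$, and let $t_w$ be translation by $w$. An isomorphism $t_w^*L^\ell\cong L^\ell$ turns $t_w^*$ into an automorphism $\rho_w$ of $V$, which is well defined up to a scalar. The multiples of $\rho_w$ are the only linear maps $\rho\colon V\to V$ such that
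\[ \rho(s)\cdot t_w^*s'=\rho(s')\cdot t_w^*s\qquad\text{for all }s,s'\in V. \]
Indeed, for such a map, $\rho(s)/\rho_w(s)$ is a rational function independent of $s$. It has no poles because $V$ has no base points, so it is constant. An addition law represents $t_w$ by quadratic forms, so the displayed conditions are linear equations in degree $3\ell$ of the coordinate ring. Thus we can compute $\rho_w$ up to a scalar.

By descent along $f$, there are multiples $\tilde\rho_w$ of $\rho_w$ which define an action of $W$ on $V$ with fixed space $V'$. Let $\iota$ be the automorphism of $V$ induced by the matrix of $[-1]$. It preserves $V'$ because $L_{A'}$ is symmetric. Therefore $\iota\tilde\rho_w\iota^{-1}$ is a multiple of $\rho_{-w}$ which is the identity on $V'$, so it equals $\tilde\rho_{-w}$. It follows that
\[ \rho_w\,\iota\,\rho_w^{-1}\iota^{-1}=\tilde\rho_{2w}. \]
The left side does not depend on the scaling of $\rho_w$. Since $2W=W$, we obtain $V'$ as the common fixed space of these commutators.

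The subspace $V'$ is defined over $k$, and hence so is its reduced echelon basis $(f_i)$. These forms define $f$ and have no common zero. The ideal of $A'$ consists of the relations among the $f_i$, the origin is $f(0)$, and $\iota|_{V'}$ gives $[-1]$. Finally, fix an addition law $b$ of $A$ which is not identically zero. The addition laws of $A'$ are the solutions $(a_i)$ of the linear equations
\[ a_i(f(x),f(y))\,f_j(b(x,y))=a_j(f(x),f(y))\,f_i(b(x,y))\quad\text{on }A\times A. \]
We take a basis of the space of solutions.
\end{proof}

\begin{prop}\label{prop:chain}
Let $M$ be a product of distinct odd primes different from $p$, and let $\gamma\colon A\to B$ be an isogeny with $\gamma^\dagger\gamma=M$. Suppose we are given a model of $A$ and the groups $\ker\gamma\cap A[\ell]$ for $\ell\mid M$. In time polynomial in $\log q$ and the largest prime factor of $M$, one can compute a model of $B$, together with a factorization of $\gamma$ into maps given by forms of degree $\ell$, one for each $\ell\mid M$.
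\end{prop}

\begin{proof}
For $\ell\mid M$, the group $W=\ker\gamma\cap A[\ell]$ is maximal isotropic in $A[\ell]$. So $A/W$ has a unique principal polarization for which the quotient map $f$ satisfies $f^\dagger f=\ell$; see \cite[\S23]{Mum70a}. We have $\gamma=\gamma'f$ with $\gamma'^\dagger\gamma'=M/\ell$. Compute $f$ by Lemma~\ref{lem:quotient}, apply it to the remaining subgroups, and continue with $\gamma'$. As $f$ is defined over $k$, the fields of definition of these subgroups do not grow. The last quotient is isomorphic to $B$ as a polarized variety.
\end{proof}

\subsection{Canonical forms}
A \emph{frame} of $\mathbb P^n$ is an ordered set of $n+2$ points in general position. A unique projective transformation takes one frame to another.

\begin{lemma}\label{lem:frame}
Let $A$ have dimension $g$, and let $\ell\neq p$ be a prime with $\ell^2>16^gg!$. Then every hypersurface of degree at most $4^g$ containing $A[\ell]$ contains $A$. In particular, $A[\ell]$ contains a frame.
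\end{lemma}

\begin{proof}
We work over $\bar k$ and write $L=L_A$. Suppose that a divisor $Z\in|L^e|$, with $e\leq4^g$, contains $A[\ell]$. Intersect $A$ with $g-1$ general hyperplanes through $0$, and take a component through $0$. This gives an irreducible curve $\Gamma$ of degree at most $4^gg!$ which is not contained in $[\ell](Z)$. The curve $\Gamma'=[\ell]^{-1}(\Gamma)$ contains $A[\ell]$. Each of its components maps onto $\Gamma$, so none lies in $Z$. From $[\ell]^*L\cong L^{\ell^2}$ we get $\deg\Gamma'=\ell^{2g-2}\deg\Gamma$. Hence
\[ \ell^{2g}\leq\#(Z\cap\Gamma')\leq e\deg\Gamma'\leq16^gg!\,\ell^{2g-2}, \]
which is a contradiction.

For the last claim, order $A[\ell]$ and keep each point which is not in the span of its predecessors. No hyperplane contains $A[\ell]$, so we obtain $4^g$ independent points. Take them as coordinate points. The union of the $4^g$ coordinate hyperplanes does not contain $A$, so some point of $A[\ell]$ lies outside it. The first such point completes a frame.
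\end{proof}

Fix an abelian variety $X$ of dimension $g$ and a finite set $\Lambda$ of primes different from $p$. A \emph{marking} of an abelian variety $Y$ is a family of Galois-equivariant isomorphisms $X[\ell]\to Y[\ell]$, for $\ell\in\Lambda$. Isomorphisms of marked varieties must respect both the polarizations and the markings.

\begin{prop}\label{prop:canonical}
Assume that $\Lambda$ contains a prime $\ell_0$ with $\ell_0^2>16^gg!$ and $X[\ell_0]\subseteq X(k)$. For each $\ell\in\Lambda$, fix a presentation of the field $k(X[\ell])$ and an ordering of $X[\ell]$. There is a deterministic polynomial-time algorithm which takes a model of a variety $Y$ and the table of a marking, and outputs a string. Two inputs give the same string if and only if the marked varieties are isomorphic.
\end{prop}

\begin{proof}
The marking orders $Y[\ell_0]$, so the proof of Lemma~\ref{lem:frame} selects a $k$-rational frame. Change coordinates so that it becomes the standard frame. Output the reduced echelon basis of the ideal of $Y$ in degree $g+2$, followed by the coordinates of all marked points, each scaled to have first nonzero entry $1$.

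By \eqref{eq:pullback}, an isomorphism of marked varieties is induced by a projective transformation. This transformation matches the selected frames, so the strings agree. Conversely, equal strings give an isomorphism of varieties $Y\to Y'$ which pulls $L_{Y'}$ back to $L_Y$ and respects the marked points. It is a homomorphism because $0$ is a marked point, and it respects the polarizations because $L_Y$ induces $4\lambda_Y$.
\end{proof}

\section{Changing the polarization}\label{sec:polarization}

In this section we show how to find equations for a power of an abelian variety equipped with a new principal polarization. We first specify how homomorphisms are given.

\begin{df}\label{df:description}
Suppose that models of $A$ and $B$ are given. A \emph{description} of $\vphi\colon A\to B$ consists of an upper bound for $|\vphi|$, a positive multiple $D$ of $2p$, and a procedure which evaluates $\vphi$ on $A[\ell]$ and $\vphi^\dagger$ on $B[\ell]$ for every prime $\ell\nmid D$. We call these primes \emph{usable}.
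\end{df}

The two integers are part of the input, and the procedure is treated as a classical oracle. We only call it for primes bounded by a polynomial in the size of the input. In particular, a good representation in the sense of \cite[Sec.~3.1]{ABILW25} provides a description. Sums, composites, adjoints and matrices of described homomorphisms have evident descriptions, for which every common usable prime remains usable. If $\vphi/N$ is a homomorphism, it is described after replacing $D$ by $ND$.

By Chebyshev's estimate, for any $n\ge 2$ the usable primes below some bound $O(\log(nD))$ have product greater than $n$. So Lemma~\ref{lem:torsion} and the Chinese remainder theorem compute $\langle\vphi,\psi\rangle$ in polynomial time. They also compute the characteristic polynomial of a self-adjoint endomorphism $x$, whose roots are real and bounded by $|x|$ in absolute value. The radical of this polynomial is the minimal polynomial of $x$, so we obtain the multiplication table of the order $\Z[x]$.

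Let $H$ be a self-adjoint automorphism of an abelian variety $C$ whose eigenvalues are positive. Then $\lambda_CH^{-1}$ is a principal polarization \cite[\S21]{Mum70a}. We denote by $C_H$ the variety $C$ with this polarization. Put $c(g)=4g(2g+3)$ and $\kappa(g)=2^{c(g)}$.

\begin{thm}\label{thm:polarization}
Let $C$ have dimension $g$, and put $\kappa=\kappa(g)$. Suppose we are given a description of a self-adjoint $h\in\End(C)$ such that $H=1+2h$ is an automorphism with positive eigenvalues, and a finite set $\Lambda$ of usable primes. In time polynomial in the size of the input and in $\max\Lambda$, one can compute a model of $(C_H)^\kappa$ and, for each $\ell\in\Lambda$, the table of the identity map $C^\kappa[\ell]\to(C_H)^\kappa[\ell]$ in the two models.
\end{thm}

\begin{proof}
The order $S=\Z[h]$ is totally real of rank at most $2g$. Apply Proposition~\ref{prop:squares} with $y=0$. Multiply the usable primes outside $\Lambda$, in increasing order, until their product $M$ is at least $M_0$. These primes are polynomially bounded. After padding with zeros, we obtain
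\[ MH=s_1^2+\dots+s_{c(g)}^2,\qquad s_i\in\Z[h]. \]
With the matrices of Lemma~\ref{lem:clifford}, put $\gamma=\sum_is_ie_i\in\End(C^\kappa)$, and let $H$ act diagonally on $C^\kappa$. Then $\gamma$ is self-adjoint, commutes with $H$, and satisfies $\gamma^2=MH$.

Now regard $\gamma$ as an isogeny $C^\kappa\to(C_H)^\kappa$. Its adjoint for these polarizations is $\gamma H^{-1}$, and $\gamma H^{-1}\gamma=M$. The entries of $\gamma$ are integer polynomials in $h$. So we can evaluate $\gamma$ on $C^\kappa[\ell]$, in the original model, for every usable $\ell$. In particular, we can list $\ker\gamma\cap C^\kappa[\ell]$ for $\ell\mid M$. Proposition~\ref{prop:chain} gives a model of $(C_H)^\kappa$, and formulas for $\gamma$ with values in this model.

If $\ell\in\Lambda$, then $\gamma$ permutes $C^\kappa[\ell]$, since $\ell\nmid M$. For each $P\in C^\kappa[\ell]$ we know the coordinates of $\gamma(P)$ in both models, which is the required table.
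\end{proof}

The same construction shows that a described homomorphism can be evaluated everywhere. When $\vphi^\dagger\vphi$ is an integer, this is the method of \cite{Rob22a}.

\begin{prop}\label{prop:evaluate}
Given a description of $\vphi\colon A\to B$ and a point $P\in A(k')$ over a finite extension $k'$ of $k$, one can compute $\vphi(P)$ in classical polynomial time.
\end{prop}

\begin{proof}
Put $C=A\times B$ and $y=\left(\begin{smallmatrix}0&\vphi^\dagger\\\vphi&0\end{smallmatrix}\right)$, which is self-adjoint. Proposition~\ref{prop:squares}, with $S=\Z[y]$ and $h=0$, gives $M=y^2+\sum_is_i^2$, where $M$ is a product of distinct small usable primes. Lemma~\ref{lem:clifford} then gives an endomorphism $\gamma$ of a bounded power $X$ of $C$ such that $\gamma^\dagger\gamma=M$ and $\pm y$ is an entry of $\gamma$.

Proposition~\ref{prop:chain} produces formulas for $\gamma$ with values in a second model of $X$. The two models differ by a projective transformation. To find it, choose a small usable prime $\ell\nmid M$ to which Lemma~\ref{lem:frame} applies for $X$. We know the points of $\gamma(X[\ell])=X[\ell]$ in both models, and they contain a frame. Hence we can evaluate $\gamma$ in the original model, and therefore also $y$ and $\vphi$.
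\end{proof}

\section{Saturation}\label{sec:saturation}

We now prove Main Theorems~\ref{main:end} and~\ref{main:sat}. In Section~\ref{sec:residue}, we attach a marked abelian variety to each residue class of self-adjoint endomorphisms. In Section~\ref{sec:quantum}, we apply the quantum algorithm for abelian hidden subgroups to the resulting canonical forms.

\subsection{Residue classes as polarized varieties}\label{sec:residue}
Fix an abelian variety $C$, an integer $N\geq1$ and a matrix $\Omega$ as in Lemma~\ref{lem:omega}. For a self-adjoint $x\in\End(C)$, define elements of $\End(C^8)\otimes\Q$ by
\[ U_x=1+\frac xN\,\Omega,\qquad H_x=U_xU_x^\dagger. \]
Since $\Omega$ has integer entries and $\Omega^2=0$, we have $U_xU_y=U_{x+y}$, whether or not $x$ and $y$ commute. Expanding gives
\begin{align*}
H_x&=1+2h_x,\qquad\text{where } h_x=x\,\frac{\Omega+\Omega^T}{2N}+x^2\,\frac{\Omega\Omega^T}{2N^2},\\
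H_x^{-1}&=U_{-x}^\dagger U_{-x}=1-x\,\frac{\Omega+\Omega^T}{N}+x^2\,\frac{\Omega^T\Omega}{N^2}.
\end{align*}
All four fractions are symmetric integer matrices. So $h_x$ is a self-adjoint endomorphism and $H_x$ is an automorphism of $C^8$. The eigenvalues of $H_x$ are positive because $H_x=U_xU_x^\dagger$.

Put $\kappa=\kappa(8\dim C)$ and $X=(C^8)^\kappa$, and let $U_x$ and $H_x$ act diagonally on $X$. Let $\Lambda$ be a finite set of primes not dividing $pN$. For $\ell\in\Lambda$, the element $U_x$ induces an automorphism of $X[\ell]$. We denote by $X_x$ the polarized variety $X_{H_x}$, marked by these automorphisms. Note that
\begin{equation}\label{eq:isometry}
U_x^\dagger H_x^{-1}U_x=1,
\end{equation}
which says that the quasi-isogeny $U_x\colon X\to X_x$ respects the polarizations.

\begin{lemma}\label{lem:rigidity}
Assume that $n=\prod_{\ell\in\Lambda}\ell$ is greater than $2N^2\sqrt{2\dim X}$. Let $x,y\in\End(C)$ be self-adjoint. Then the marked varieties $X_x$ and $X_y$ are isomorphic if and only if $y-x\in N\End(C)$.
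\end{lemma}

\begin{proof}
If $y-x\in N\End(C)$, then $U_{y-x}=U_yU_x^{-1}$ is an automorphism of $X$. It respects the markings of $X_x$ and $X_y$, and it respects their polarizations by \eqref{eq:isometry}.

The converse is a variant of Serre's rigidity lemma. Let $\theta\colon X_x\to X_y$ be an isomorphism of marked varieties, and put $\delta=U_y^{-1}\theta U_x$. By \eqref{eq:isometry} we have $\delta^\dagger\delta=1$, so $|\delta|=|1|=\sqrt{2\dim X}$. The element
\[ \eta=N^2(\delta-1)=(NU_{-y})\big(\theta\circ NU_x-NU_y\big) \]
is an endomorphism of $X$. It kills $X[\ell]$ for all $\ell\in\Lambda$, because $\theta$ respects the markings. As $n$ is prime to $p$, it follows that $\eta/n$ is an endomorphism. But
\[ |\eta/n|\leq 2N^2\sqrt{2\dim X}/n<1, \]
so $\eta=0$. Therefore $U_{y-x}=\theta$ is an endomorphism. Its $(1,2)$-entry is $(1-2N^2)(y-x)/N$, and so $(y-x)/N\in\End(C)$.
\end{proof}

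\begin{thm}\label{thm:label}
Suppose we are given descriptions of $\vphi_1,\dots,\vphi_r\colon A\to B$ and an integer $N\geq1$. A classical polynomial-time precomputation determines a function $F$ from $\Z^r$ to strings such that $F(a)=F(a')$ if and only if $\vphi_a-\vphi_{a'}\in N\Hom(A,B)$. The function $F$ can be evaluated in classical polynomial time.
\end{thm}

\begin{proof}
Put $C=A\times B$, choose $\Omega$, and define $X$ as above. Choose a set $\Lambda$ of polynomially bounded usable primes, not dividing $N$, which satisfies the hypothesis of Lemma~\ref{lem:rigidity} and contains a prime $\ell_0$ with $\ell_0^2>16^{\dim X}(\dim X)!$.

Replace $k$ by $k(C[\ell_0])$, an extension of polynomially bounded degree. This does not affect the divisibility of $\vphi_a$ by $N$: if $\vphi_a/N$ is a homomorphism over $\bar k$, then it is Galois-invariant. Now fix the fields $k(C[\ell])$ and orderings of the groups $X[\ell]=C[\ell]^{8\kappa}$, for $\ell\in\Lambda$. This completes the precomputation.

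For $a\in\Z^r$, put
\[ x(a)=\begin{pmatrix}0&\vphi_a^\dagger\\\vphi_a&0\end{pmatrix}\in\End(C), \]
and let $F(a)$ be the string attached to $X_{x(a)}$ by Proposition~\ref{prop:canonical}. By Lemma~\ref{lem:rigidity}, we have $F(a)=F(a')$ if and only if $N$ divides $x(a-a')$, that is, if and only if $N$ divides $\vphi_a-\vphi_{a'}$.

To evaluate $F(a)$, apply Theorem~\ref{thm:polarization} to $C^8$ and $h_{x(a)}$. It returns a model of $X_{x(a)}$ and the tables of the identity on $X[\ell]$ for $\ell\in\Lambda$. Composing these tables with $U_{x(a)}$ gives the marking, and we apply Proposition~\ref{prop:canonical}. The model depends on the random choices made during the evaluation, but the string does not.
\end{proof}

\subsection{The quantum algorithm}\label{sec:quantum}
We use the following form of Kitaev's theorem; see \cite{Kit95} and \cite[Sec.~IV]{CvD10}. Suppose that a classical circuit computes a function on $(\Z/N\Z)^r$ whose nonempty fibers are the cosets of a subgroup. Then a quantum algorithm finds generators of this subgroup, with probability at least $9/10$, in time polynomial in $r\log N$ and the size of the circuit.

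\begin{thm}\label{thm:saturation}
Given descriptions of $\vphi_1,\dots,\vphi_r\colon A\to B$, one can compute in quantum polynomial time a $\Z$-basis of $\Sigma=\Hom(A,B)\cap\sum_i\Q\vphi_i$. Its elements are given as rational combinations of the $\vphi_i$, and they come with descriptions.
\end{thm}

\begin{proof}
Compute the Gram matrix $(\langle\vphi_i,\vphi_j\rangle)$. After discarding some of the $\vphi_i$, we may assume that its determinant $N$ is nonzero. The form is integral on $\Sigma$, so the square of the index of $\sum_i\Z\vphi_i$ in $\Sigma$ divides $N$. Hence
\[ \Sigma=\{\vphi_a/N: a\in\Z^r,\ \vphi_a\in N\Hom(A,B)\}. \]
The function $F$ of Theorem~\ref{thm:label} factors through $(\Z/N\Z)^r$. Its fibers are the cosets of the subgroup $\{a:\vphi_a\in N\Hom(A,B)\}$, and generators of this subgroup give a basis of $\Sigma$ by a Hermite normal form computation.

It remains to build a circuit for $F$ on $\{0,\dots,N-1\}^r$. On these inputs, all primes used in evaluating $F$ are below a fixed polynomial in the size of the input. So we can tabulate in advance the relevant torsion groups and the action of the $\vphi_i$ and $\vphi_i^\dagger$ on them. Next, stop the evaluation algorithm after twice the bound on its expected running time. It then returns the correct value with probability at least $1/2$, and otherwise reports failure. With $\lceil r\log_2N\rceil+5$ independent repetitions, it fails on a given input with probability at most $N^{-r}/32$. Choose all the random bits once, independently of the input. With probability at least $31/32$, the resulting deterministic circuit computes $F$ on every input. We conclude by Kitaev's theorem.
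\end{proof}

\begin{cor}\label{cor:center}
Given a model of $A$, one can compute $\End(A)\cap\Q[\pi]$ in quantum time polynomial in $\log q$.
\end{cor}

\begin{proof}
Let $g=\dim A$. We have $|\pi^i|^2=2gq^i$. On $A[\ell]$, the map $\pi$ raises coordinates to the power $q$, and $\pi^\dagger=q\pi^{-1}$. So $1,\pi,\dots,\pi^{2g-1}$ have descriptions with $D=2p$, and Theorem~\ref{thm:saturation} applies.
\end{proof}

\begin{cor}\label{cor:applications}
Each of the following can be computed in quantum polynomial time.
\begin{enumerate}[(a)]
\item The ring $\End(A_{\bar k})$, provided that it is commutative.
\item The ring $\End(A)$, given descriptions of elements which span $\End(A)\otimes\Q$.
\item The groups $\End(B)$ and $\Hom(A,B)$, given descriptions of an isogeny $\vphi\colon A\to B$ and of a basis $(\alpha_i)$ of $\End(A)$.
\item The order $j^{-1}(\End(A))$, where $j$ is an embedding of a number field into $\End(A)\otimes\Q$, given descriptions of the images under $j$ of a $\Q$-basis.
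\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Thm.~2.4]{Sil92}, all endomorphisms of $A_{\bar k}$ are defined over $k(A[\ell])$ for any odd prime $\ell\neq p$. So the first part follows from Corollary~\ref{cor:center}, taking $\ell\in\{3,5\}$. The other parts follow from Theorem~\ref{thm:saturation}. For the third, apply it to the families $(\vphi\alpha_i\vphi^\dagger)$ and $(\vphi\alpha_i)$.
\end{proof}

\section{Classical algorithms and the Cohen--Macaulay type}\label{sec:classical}

Throughout this section, $A$ is squarefree of dimension $g$. We write $T=\End(A)$ and $\Delta=|\disc\chi|$, so that
\[ \Z[\pi]\subseteq T\subseteq\cO_K\subseteq\Delta^{-1}\Z[\pi]\qquad\text{and}\qquad\log\Delta=O(\log q). \]
Real roots of $\chi$ would have even multiplicity, so there are none. Thus $\pi-\bar\pi\in K^\times$, and $K$ is quadratic over $K^+=\Q[\pi+\bar\pi]$. The polynomial $\chi$ can be computed in polynomial time \cite{Pil90}. Given the factorization of $\Delta$, the same holds for $\cO_K$, and for the maximal ideals containing $\Delta$ in any order between $\Z[\pi]$ and $\cO_K$; see \cite{BL94}.

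Apply Theorem~\ref{thm:label} to the powers of $\pi$, with $N=\Delta$. After rescaling by $\Delta$, we obtain a function $F$ on $\Delta^{-1}\Z[\pi]$ whose fibers are the cosets of $T$. In particular, we can test in polynomial time whether an element of $K$ lies in $T$. We can also search for elements of $T$ by baby steps and giant steps.

\begin{lemma}\label{lem:bsgs}
Let $\ell$ be a prime and $s\leq2g$. Let $z_0,\dots,z_s\in\cO_K$ satisfy $\ell z_i\in T$ for $i\geq1$. With $O(\ell^{s/2})$ evaluations of $F$, one can find an element of $T$ in $z_0+\sum_{i\ge1}\Z z_i$, or show that there is none.
\end{lemma}

\begin{proof}
Only the coefficients modulo $\ell$ matter. Put $m=\lceil\sqrt\ell\,\rceil$, and write them as $u_i+mv_i$ with $0\leq u_i,v_i<m$. Sort the two lists of values $F(z_0+\sum_iu_iz_i)$ and $F(-m\sum_iv_iz_i)$, and look for a common entry.
\end{proof}

\subsection{Orders of small type}
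Let $\p$ be a maximal ideal of an order $S$ in $K$. The lattice $(S:\p)=\{z\in K:z\p\subseteq S\}$ is the trace dual of $\p S^t$, and $S$ is the trace dual of $S^t$; see \cite{Mar24} or \cite[Sec.~2]{MS22}. Since duality preserves indices, we have
\begin{equation}\label{eq:type}
\dim_{S/\p}\,(S:\p)/S=\type_\p(S).
\end{equation}

\begin{thm}\label{thm:type}
Given the factorization of $\Delta$ and an order $S_0$ with $\Z[\pi]\subseteq S_0\subseteq T$, one can compute $T$ in classical time $\tau^{1/2}(\log q)^{O(1)}$, where $\tau$ is as in Main Theorem~\ref{main:classical}.
\end{thm}

\begin{proof}
Start with $S=S_0$. If $S\neq T$, then the finite $S$-module $T/S$ has a nonzero element killed by a maximal ideal $\p$, and $\Delta\in\p$. So it suffices to decide, for each maximal ideal $\p$ containing $\Delta$, whether the subspace $((S:\p)\cap T)/S$ of the $S/\p$-vector space
\[ V=((S:\p)\cap\cO_K)/S \]
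is nonzero, and if so to find a nonzero element in it.

Let $v_1,\dots,v_t$ be a basis of $V$. By \eqref{eq:type}, we have $t\leq\type_\p(S)$. Every nonzero subspace of $V$ meets one of the sets $v_j+\sum_{i<j}(S/\p)v_i$. Each of them has at most $\tau$ elements, and we search it by Lemma~\ref{lem:bsgs}, with $\ell$ the characteristic of $S/\p$. If we find $z\in T\setminus S$, we replace $S$ by $S[z]$ and repeat. Otherwise $S=T$. The index $[T:S]$ is at least halved in each successful round, so there are $O(\log q)$ rounds.
\end{proof}

When all the intermediate orders are Gorenstein, only membership tests are used, as in Robert's algorithm for elliptic curves. We record the case of maximal real multiplication.

\begin{cor}
Given the factorization of $\Delta$, one can decide in classical polynomial time whether $\cO_{K^+}\subseteq\End(A)$. If so, one can compute $\End(A)$ and the structure of the group $A(\F_{q^n})$ in classical time polynomial in $n\log q$.
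\end{cor}

\begin{proof}
The first claim requires $g$ membership tests. An order containing $\cO_{K^+}$ is, locally over $\cO_{K^+}$, obtained by adjoining a root of a monic quadratic polynomial. So it is Gorenstein, and $\tau=1$ for $S_0=\cO_{K^+}[\pi]$. Since $T$ is Gorenstein, a theorem of Marseglia and Springer \cite[Main Theorem~1(a)]{MS22} gives $A(\F_{q^n})\cong T/(1-\pi^n)T$.
\end{proof}

\subsection{Abelian surfaces}
For surfaces, a long search is needed only at primes modulo which $\pi$ and $\bar\pi$ are unusually close.

\begin{thm}\label{thm:surface}
Let $g=2$. Let $\ell_*$ be the largest prime $\ell$ with $(\pi-\bar\pi)^2\in\ell^3\cO_K$, and put $\ell_*=1$ if there is none. Given the factorization of $\Delta$, one can compute $T$ in classical time $\ell_*^{1/2}(\log q)^{O(1)}$. Without the factorization, one can compute $T$ in classical time $q^{1/6+o(1)}$.
\end{thm}

\begin{proof}
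Put $T^\pm=\{z\in T:\bar z=\pm z\}$. The order $T$ is stable under the Rosati involution, so $2T\subseteq T^+\oplus T^-\subseteq T$. Hence $T$ is obtained from $T^+$ and $T^-$ by $16$ membership tests.

Write $\cO_{K^+}=\Z[\omega]$. Then $T^+=\Z[\beta]$ with $\beta=f\omega$, where $f$ is the least positive divisor of $\Delta$ such that $f\omega\in T$. We find $f$ by removing prime factors from $\Delta$ one at a time.

To find $T^-$, we enlarge a $T^+$-submodule $I\subseteq T^-$, starting from $I=(\pi-\bar\pi)T^+$. If $z\in T^-$, then $w=\Delta z$ lies in $\Z[\pi]$, and $2w=w-\bar w$ lies in $(\pi-\bar\pi)\Z[\pi+\bar\pi]$. Thus $2\Delta T^-\subseteq I$. For a prime $\ell\mid2\Delta$, consider the subspace
\[ Y=(I\cap\ell T)/\ell I\subseteq I/\ell I\cong\F_\ell^2. \]
If $Y=0$, then $\ell\nmid[T^-:I]$. If we find $z\in I$ representing a nonzero element of $Y$, then we replace $I$ by $I+T^+z/\ell$. This happens $O(\log q)$ times. It therefore suffices to determine $Y$ within the stated time.

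We first test the two vectors of a basis $z_1,z_2$ of $I$, and also their sum if $\ell=2$. After this, we may assume that $\ell$ is odd and that $Y$ is zero or a line. We distinguish four cases.
\begin{enumerate}[(1)]
\item Suppose that $\beta$ does not act as a scalar on $I/\ell I$. Since $Y$ is stable under $\beta$, we test the eigenlines of $\beta$, of which there are at most two.
\item Suppose that $I^2\not\subseteq\ell T^+$. If $z$ represents an element of $Y$, then $zI\subseteq\ell T\cap K^+=\ell T^+$. As $I^2\subseteq T^+$, this is a linear condition on $I/\ell I$, and it is nontrivial. So there is at most one line to test.
\item Suppose that $I^2\subseteq\ell T^+$ and $I^2\not\subseteq\ell^2T^+$. Then $(z,z')\mapsto zz'/\ell$ induces a nonzero symmetric bilinear map on $I/\ell I$ with values in $T^+/\ell T^+$. Since $\ell$ is odd, it has at most two isotropic lines. If $z$ represents an element of $Y$, then $z^2\in\ell^2T^+$, so we need only test these lines.
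\item In the remaining case, $(\beta-b)I\subseteq\ell I$ for some $b\in\Z$, and $I^2\subseteq\ell^2T^+$. Then $I$ is a faithful module over $\cO=\Z[(\beta-b)/\ell]$. So $\cO$ is an order of $K^+$, and $T^+=\Z+\ell\cO$. Now $\ell^{-2}I^2$ is an $\cO$-module contained in $T^+$, so it lies in the conductor $(T^+:\cO)=\ell\cO$. Therefore $(\pi-\bar\pi)^2\in\ell^3\cO$, and $\ell\leq\ell_*$. The elements $z_1/\ell$ and $z_2/\ell$ lie in $\cO_K$, because their squares do. We search $z_1/\ell+\Z z_2/\ell$ by Lemma~\ref{lem:bsgs}, using $O(\ell_*^{1/2})$ evaluations of $F$. This covers every line except that of $z_2$, which has already been tested.
\end{enumerate}
This proves the first claim.

The conjugates of $(\pi-\bar\pi)^2$ are nonzero and have absolute value at most $4q$. Taking the norm of the integral element $(\pi-\bar\pi)^2/\ell_*^3$ gives $\ell_*^3\leq4q$. Finally, $\Delta$ can be factored in expected time $q^{o(1)}$, unconditionally, by \cite{LP92}. The second claim follows.
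\end{proof}

\end{document}
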